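\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bP}{\bar P}
\newcommand{\bQ}{\bar Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\Gp}{\Gamma_+}

\title{Gamma-positivity for the two-sided Coxeter complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-sided Coxeter complex of a finite Coxeter group is a sphere whose refined $h$-polynomial counts group elements by left and right descents. Extending a conjecture of Gessel, Petersen conjectured that this polynomial is a nonnegative combination of the products $(xy)^a(x+y)^b(1+xy)^c$. Lin proved this in types $A$ and $B$. We prove it in type $D$, and so obtain the conjecture for every finite Coxeter group. In type $D$ we also determine exactly which coefficients are nonzero.
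\end{abstract}

\maketitle

\section{Introduction}

The descent polynomial of a finite Coxeter group is the $h$-polynomial of its Coxeter complex. It is also $\gamma$-positive, by work of Foata and Sch\"utzenberger \cite{FS}, Chow \cite{Chow}, and Stembridge \cite{St08}. This paper proves the two-sided form of the second statement.

We first recall what is known. Our reference for Coxeter groups is \cite{BjB}. Let $(W,S)$ be a finite Coxeter system of rank $n$. Petersen \cite{Pet} studied a complex $\Xi$ with one face for each pair $I,J\subseteq S$ and each double coset in $W_I\backslash W/W_J$; see also Hultman \cite{Hultman}. In the finite case his main results include the following.

\begin{thm}[Petersen \cite{Pet}]\label{thm:Pet}
The complex $\Xi$ is a balanced, shellable boolean complex, homeomorphic to a sphere of dimension $2n-1$. Its refined $h$-polynomial is the two-sided Eulerian polynomial
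\begin{align*}
 W(x,y)&=\sum_{w\in W}x^{\des_L(w)}y^{\des_R(w)}\\
 &=\sum_{I,J\subseteq S}|W_{S-I}\backslash W/W_{S-J}|\,x^{|I|}y^{|J|}(1-x)^{n-|I|}(1-y)^{n-|J|}.
\end{align*}
There are unique integers $\gamma^W_{a,b}$ such that
\[
 W(x,y)=\sum_{2a+b+c=n}\gamma^W_{a,b}\,(xy)^a(x+y)^b(1+xy)^c .
\]
\end{thm}

Gessel conjectured that these integers are nonnegative for symmetric groups, and Petersen conjectured the same for all $W$ \cite[Conjecture 1]{Pet}. Lin \cite{Lin}, building on recurrences of Visontai \cite{Vis}, settled types $A$ and $B$; see also \cite[Section 2.1.3]{Ath}. Petersen checked small ranks by computer. To our knowledge, type $D$ has been open beyond rank $10$. We prove the following.

\begin{thm}\label{thm:main}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item All the coefficients $\gamma^W_{a,b}$ are nonnegative.
\item Suppose $W=D_n$ with $n\geq4$, and let $c=n-2a-b\geq 0$. Then $\gamma^W_{a,b}>0$ if and only if either $a=b=0$, or
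\[
 a\geq1\quad\mbox{and}\quad b\leq 2a(a+c)+1 .
\]
\end{enumerate}
\end{thm}

Let us comment on the method. Lin's proof uses a recurrence with one term of uncertain sign, together with the fact that this term multiplies a zero coefficient whenever it is negative. We borrow that idea and extend it to a class of divided differences, whose values lie in cones larger than the cone of $\gamma$-positive polynomials. The type $D$ polynomial is a signed combination of such series, and we show that its negative terms are dominated by its positive ones. The proof of part (1) uses the classification of finite Coxeter groups, and for $F_4,E_6,E_7,E_8$ it quotes the tables in \cite{Pet}. No machine computation is needed in type $D$.

Section \ref{sec:cones} introduces the cones and the positivity criterion. Section \ref{sec:faces} enumerates the faces of $\Xi(D_n)$ and writes $D_n(x,y)$ as a sum of five terms. Section \ref{sec:positivity} shows that each of them is $\gamma$-positive. Section \ref{sec:poly} completes the proof of Theorem \ref{thm:main}.

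\section{Cones of polynomials}\label{sec:cones}

We homogenize by writing $x=x_1/x_0$ and $y=y_1/y_0$. Let $R=\bigoplus R_m$ be the graded $\mathbb Q$-algebra generated in degree one by
\[
 P=x_1y_1,\qquad \bP=x_0y_0,\qquad Q=x_1y_0,\qquad \bQ=x_0y_1 ,
\]
and put
\[
 p=P+\bP,\qquad q=Q+\bQ,\qquad r=P\bP=Q\bQ,\qquad \delta=p-q .
\]
Thus $p,q,r,\delta$ stand for $1+xy$, $x+y$, $xy$, $(1-x)(1-y)$. Let $\Gamma=\mathbb Q[p,q,r]$, and let $\Gp$ consist of the polynomials in $p,q,r$ with nonnegative coefficients. We write $F\geq G$ if $F-G\in\Gp$, and we abbreviate $\Gp+\Gp P$ by $\Gp\{1,P\}$, and so on. The goal is to show $W(x,y)\geq0$.

The ring $R$ is free over $\Gamma$ with basis $1,P,Q,PQ$. Let $F\mapsto F^P$ be the automorphism that exchanges $P$ and $\bP$ and fixes $Q$ and $\bQ$. Every $F\in R$ is uniquely
\[
 F=\Psi_PF+P\,\Delta_PF
\]
with $\Psi_PF$ and $\Delta_PF$ invariant under this automorphism, and $\Delta_PF=(F-F^P)/(P-\bP)$. With $\Tr_PF=F+F^P$, we have
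\begin{equation}\label{eq:trace}
\begin{gathered}
 \Tr_PF=2\Psi_PF+p\Delta_PF,\qquad \Tr_P(\bP F)=p\Psi_PF+2r\Delta_PF,\\
 \Tr_P(\bP^2F)=(p^2-2r)\Psi_PF+rp\Delta_PF .
\end{gathered}
\end{equation}
We define $F^Q,\Psi_Q,\Delta_Q,\Tr_Q$ in the same way. They satisfy \eqref{eq:trace} with $Q,q$ in place of $P,p$.

\subsection{Levels}

Let $F(i,j)$ be a polynomial of degree at most $m$ in each variable. We identify $F$, \emph{at level $m$}, with the element of $R_m$ that homogenizes
\[
 (1-x)^{m+1}(1-y)^{m+1}\sum_{i,j\geq0}F(i,j)x^iy^j .
\]
Then the monomial $\mu=x_0^{m-k}x_1^ky_0^{m-l}y_1^l$ is $\binom{i+m-k}{m}\binom{j+m-l}{m}$. Raising the level by one multiplies by $\delta$, and
\[
 F^P(i,j)=F(-1-j,-1-i),\qquad F^Q(i,j)=F(j,i).
\]
Throughout we write $\sigma=i+j$.

Divide $\mathbb Z^2$ into four quadrants according to whether $i\geq0$ and whether $j\geq0$. A quadrant is \emph{odd} if exactly one coordinate is negative, and \emph{even} otherwise. The \emph{corners} of $\mu$ are the four points with $i\in\{k,k-m-1\}$ and $j\in\{l,l-m-1\}$. Within one quadrant, all nonzero values of monomials of level $m$ have the same sign, and $\mu$ is nonzero at its corners. This gives the following.

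\begin{obs}\label{obs:corner}
If $F\in R_m$ is a nonnegative combination of monomials and $\mu$ occurs in it, then $F(i,j)\neq0$ at the corners of $\mu$.
\end{obs}

Multiplication by a polynomial $\nu(i,j)$ of degree at most one in each variable will always raise the level by one. Comparing binomial coefficients shows that multiplication by $i+s$ is the operator
\begin{equation}\label{eq:op}
 x_0x_1(\partial_{x_0}+\partial_{x_1})+sx_0+(1-s)x_1 ,
\end{equation}
and similarly for $j+s$. Hence $\nu\mu=\mu\,(\nu_PP+\nu_{\bP}\bP+\nu_QQ+\nu_{\bQ}\bQ)$, where
\begin{equation}\label{eq:corners}
\begin{aligned}
 \nu_P(\mu)&=\nu(k-m-1,l-m-1), & \nu_{\bP}(\mu)&=\nu(k,l),\\
 \nu_Q(\mu)&=-\nu(k-m-1,l), & \nu_{\bQ}(\mu)&=-\nu(k,l-m-1).
\end{aligned}
\end{equation}
The \emph{weight} of $\mu$ is $(\alpha,\beta)=(k+l-m,\,k-l)$. So $P,\bP$ have weights $(\pm1,0)$, and $Q,\bQ$ have weights $(0,\pm1)$.

\begin{lem}\label{lem:linear}
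Let $F\in R_m$.
\begin{enumerate}
\item If $F\in\Gp\{1,P\}$, then $(i-j)F\in(Q-\bQ)\,\Gp\{1,P\}$.
\item If $F\in\Gp\{1,P\}$, then $\Psi_P((\sigma+1)F)\geq qp\,\partial_p\Psi_PF\geq0$.
\item If $F\in\Gp\{1,Q\}$, then $\Psi_Q((j-i+1)F)\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:corners},
\[
 (i-j)\mu=\bigl(\beta\delta+(m+1)(Q-\bQ)\bigr)\mu,\qquad
 (\sigma+1)\mu=\bigl(\alpha\delta+(m+1)(\bP-P)\bigr)\mu .
\]
The map $\mu\mapsto\beta\mu$ is a derivation that sends $q$ to $Q-\bQ$ and kills $r,P,\bP$. Likewise $\mu\mapsto\alpha\mu$ sends $p$ to $P-\bP$. Put $\Lambda=m+1+\delta\partial_q$ and $\Lambda'=m+1-\delta\partial_p$. In case (1) we get $(i-j)F=(Q-\bQ)\Lambda F$. In case (2), with $F=F_0+PF_1$, we get
\[
 \Psi_P((\sigma+1)F)=p\Lambda'F_0+2r\Lambda'F_1 .
\]
In case (3), with $F=F_0+QF_1$, we get
\[
 \Psi_Q((j-i+1)F)=q\Lambda F_0+\delta F_0+2r\Lambda F_1 .
\]
If $g=r^ap^cq^b$ has degree at most $m$, then $\Lambda g=(m+1-b)g+p\partial_qg\geq g$ and $\Lambda'g\geq q\partial_pg$. The three claims follow.
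\end{proof}

\subsection{Boxes}

A \emph{box} is a rectangle $\cB=[\alpha_0,\alpha_1]\times[\beta_0,\beta_1]$ with integer vertices that contains the origin and has sides of length $1$ or $2$. Let $\cC(\cB)$ be the set of $\Gp$-linear combinations of monomials whose weights lie in $\cB$. We use four boxes:
\begin{gather*}
 \cB_0=[0,1]\times[0,1],\qquad \cB_1=[0,1]\times[-1,1],\\
 \cB_2=[-1,1]\times[0,1],\qquad \cB_3=[-1,1]\times[0,2].
\end{gather*}
Thus $\cC(\cB_0)=\Gp\{1,P,Q,PQ\}$. Since $\Psi_P$ sends $1,P,\bP$ to $1,0,p$, and similarly for $\Psi_Q$, we have
\begin{equation}\label{eq:project}
\begin{gathered}
 \Psi_Q\cC(\cB_1)\subseteq\Gp\{1,P\},\qquad \Psi_P\cC(\cB_2)\subseteq\Gp\{1,Q\},\\
 \Psi_P\cC(\cB_3)\subseteq\Gp\{1,Q,Q^2\}.
\end{gathered}
\end{equation}

Fix a box $\cB$. For a monomial $\mu$ of weight $(\alpha,\beta)$, let $(\alpha',\beta')$ be the nearest point of $\cB$, and put $c=|\alpha-\alpha'|$ and $b=|\beta-\beta'|$. Then $\mu$ is a monomial $\mu_0$ of weight $(\alpha',\beta')$ times $P^c$ or $\bP^c$, times $Q^b$ or $\bQ^b$. Define
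\[
 \widehat\mu=p^cq^b\mu_0 .
\]
All monomials of $\widehat\mu$ other than $\mu$ have weights strictly closer to $\cB$, so the elements $\widehat\mu$ form a basis of $R$. Their nonnegative span is $\cC(\cB)$. Indeed, given a product $p^cq^b\mu_0$ with $\mu_0$ of weight in $\cB$, we can expand factors $p=P+\bP$ as long as the first weight is strictly between $\alpha_0$ and $\alpha_1$, and do the same with $q$.

Call $P$, $\bP$, $Q$, $\bQ$ \emph{outward} for $\mu$ if, respectively, $\alpha>\alpha_0$, $\alpha<\alpha_1$, $\beta>\beta_0$, $\beta<\beta_1$. The \emph{center} of a form $\nu=2(i+s)(j+s')+t$ is the point $(1-s-s',\,s'-s)$.

\begin{lem}\label{lem:local}
If the center of $\nu$ lies in $\cB$, then for every monomial $\mu$,
\[
 \nu\widehat\mu-\sum_{\xi\ \mathrm{outward}}\nu_\xi(\mu)\,\widehat{\mu\xi}\ \in\ \cC(\cB).
\]
\end{lem}

\begin{proof}
Applying $F\mapsto F^P$ or $F\mapsto F^Q$ reflects weights, centers and boxes alike. So we may assume $\alpha>\alpha_0$ and $\beta>\beta_0$. Then $\mu=\mu_0P^cQ^b$, with $c=0$ unless $\alpha'=\alpha_1$, and $b=0$ unless $\beta'=\beta_1$. Write $\mu_0=x_0^{m-k}x_1^ky_0^{m-l}y_1^l$, and put
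\[
 e_1=k+s,\quad e_0=m+1-e_1,\quad f_1=l+s',\quad f_0=m+1-f_1 .
\]
Let $g=p^cq^b$ and $\partial=\partial_p+\partial_q$. The derivation in \eqref{eq:op} sends both $p$ and $q$ to $x_0x_1(y_0+y_1)$, so the product rule gives
\begin{equation}\label{eq:master}
\begin{aligned}
 (i+s)(j+s')\,g\mu_0=\mu_0\Bigl[&(e_0f_0P+e_1f_1\bP+e_0f_1Q+e_1f_0\bQ)\,g\\
 &+\bigl(\theta+(2m+4)r\bigr)\partial g+r(p+q)\partial^2g\Bigr],
\end{aligned}
\end{equation}
where $\theta=e_0PQ+f_0P\bQ+f_1\bP Q+e_1\bP\bQ$.

Put $u=e_1-f_0=f_1-e_0$ and $v=e_1-f_1=f_0-e_0$. Then $(u,v)$ is $(\alpha',\beta')$ minus the center of $\nu$. Hence $u\geq0$ if $\alpha'=\alpha_1$, and $v\geq0$ if $\beta'=\beta_1$. We have
\[
 \theta=(e_0Q+f_0\bQ)\,p+u\,q\bP=(e_0P+f_1\bP)\,q+v\,p\bQ .
\]
Use the first expression for $\theta\partial_pg$ and the second for $\theta\partial_qg$. The terms containing $u\,q\bP$, $v\,p\bQ$ or the explicit factor $r$ lie in $\cC(\cB)$. What remains of $\nu\widehat\mu$ is $\widehat\mu\sum_\xi\lambda_\xi\xi$, where
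\begin{align*}
 \lambda_P&=2e_0(f_0+b)+t,&\lambda_{\bP}&=2f_1(e_1+b)+t,\\
 \lambda_Q&=2e_0(f_1+c)-t,&\lambda_{\bQ}&=2f_0(e_1+c)-t .
\end{align*}
By \eqref{eq:corners}, $\lambda_P=\nu_P(\mu)$. If $\alpha'<\alpha_1$, then $c=0$, so $\lambda_{\bP}=\nu_{\bP}(\mu)$, and $P\widehat\mu=\widehat{\mu P}$ and $\bP\widehat\mu=\widehat{\mu\bP}$. If $\alpha'=\alpha_1$, then
\[
 \widehat\mu\,(\lambda_PP+\lambda_{\bP}\bP)=\lambda_P\,\widehat{\mu P}+2u(m+1+b)\,\bP\widehat\mu ,
\]
and the last term lies in $\cC(\cB)$. The terms in $Q$ and $\bQ$ are treated in the same way, using $\lambda_{\bQ}-\lambda_Q=2v(m+1+c)$.
\end{proof}

\subsection{Divided differences are positive}

Let $H=(1-z)^{-1}$. For a list $U$ of distinct affine forms in $i,j$, define
\begin{equation}\label{eq:dd}
 [U]=\sum_{u\in U}\frac{H^u}{\prod_{u'\in U-\{u\}}(u-u')},\qquad [\emptyset]=0 .
\end{equation}
This is a divided difference of the function $t\mapsto H^t$. So it is a power series in $z$ whose coefficients are polynomials in $i,j$. For any such series $F$ we write
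\[
 F^{(n)}=\mbox{the coefficient of $z^n$ in }H^{2ij}F .
\]
Operations on $R$ and statements about cones are applied to a series through all its coefficients $F^{(n)}$. In particular,
\[
 F^P=H^{2\sigma+2}F(-1-j,-1-i),\qquad F^Q=F(j,i).
\]

We consider series $F=\pi[U][V]$, where $\pi$ is a polynomial of level $e$. A single list is included by taking $V=\{0\}$. With $d=|U|+|V|-2$, the coefficient $F^{(n)}$ vanishes for $n<d$. For $n\geq d$ it has degree at most $e+n-d$ in each variable, and we give it that level. The \emph{nodes} of $F$ are the forms $\nu=2ij+u+v$ with $u\in U$ and $v\in V$. From $(1-z)\frac{d}{dz}[U]=u[U]+[U-\{u\}]$ we obtain, for every node,
\begin{equation}\label{eq:rec}
 (n+1)F^{(n+1)}=(\nu+n)F^{(n)}+\bigl(\pi[U-\{u\}][V]+\pi[U][V-\{v\}]\bigr)^{(n)} .
\end{equation}

\begin{prp}\label{prp:dd}
Let $F=\pi[U][V]$, where the forms in $U$ and $V$ have integer coefficients. Suppose the following hold, where {\rm(b)} and {\rm(c)} refer only to lattice points with $\pi\neq0$.
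\begin{enumerate}
\item[(a)] We have $\pi\in\cC(\cB)$, and the center of every node lies in $\cB$.
\item[(b)] On each odd quadrant, every node is nonpositive, and the difference of two members of the same list has a constant nonzero sign.
\item[(c)] On the even quadrants, each node $2ij+u+v$ is nonnegative, except possibly when $u+1\in U$ or $v+1\in V$.
\end{enumerate}
Then $F\in\cC(\cB)$.
\end{prp}

\begin{proof}
By (b), each list has a least member on each odd quadrant. Let $\nu^+$ be the resulting least node on the quadrant $i<0\leq j$, and let $\nu^-$ be the least node on $j<0\leq i$. The hypotheses survive the deletion of a least member from a list. By induction on $d$, the last term of \eqref{eq:rec} therefore lies in $\cC(\cB)$ for $\nu=\nu^\pm$. It follows that $F^{(d)}\in\cC(\cB)$; for $d=0$ this is (a).

Suppose $F^{(n)}\in\cC(\cB)$ with $n\geq d$, and let $\widehat\mu$ occur in $F^{(n)}$. By Observation \ref{obs:corner}, $F^{(n)}$ is nonzero at the corners of $\mu$, and hence so is $\pi$. At an even corner, (c) shows that every node is at least $-d$. At an odd corner, $H^{2ij}F$ is a linear combination of the polynomials $(1-z)^{-\nu}$, and it has a nonzero term in $z^n$. So the least node there is at most $-n$. By \eqref{eq:corners},
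\begin{gather*}
 (\nu^\pm+n)_P(\mu)\geq0,\qquad(\nu^\pm+n)_{\bP}(\mu)\geq0,\\
 (\nu^++n)_Q(\mu)\geq0,\qquad(\nu^-+n)_{\bQ}(\mu)\geq0 .
\end{gather*}

Now apply Lemma \ref{lem:local}. The only coefficient of $(\nu^++n)\widehat\mu$ that can be negative is that of $\widehat{\mu\bQ}$, with $\bQ$ outward. Since $\beta_1-\beta_0\leq2$, the second weight of $\mu\bQ$ is then at most $\beta_0$. Likewise, a negative coefficient of $(\nu^-+n)\widehat\mu$ can occur only at second weight at least $\beta_1$. So we compute the coefficient of $\widehat{\mu'}$ in $F^{(n+1)}$ from \eqref{eq:rec} with $\nu^-$ if the second weight of $\mu'$ is at most $\beta_0$, and with $\nu^+$ otherwise. In both cases every contribution is nonnegative.
\end{proof}

Table \ref{tab:series} lists the series that we need. There we use
\[
 \pi_1=i(i+1)j(j+1),\qquad \pi_2=i(i-1)j(j+1),
\]
and
\begin{gather*}
 E_i=H^i-1=i[0,i],\qquad A_i=E_i-iz=i(i+1)[-1,0,i],\\
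 C_i=izH^{i+1}-E_i=i(i+1)[0,i,i+1].
\end{gather*}

\begin{table}[ht]
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|}
\hline
\mbox{box}&\mbox{series }F&\mbox{level of }F^{(n)}\\
\hline\hline
\cB_0&B=[\sigma+1]&n\\
&T_0=i(j+1)[i+1]&n+1\\
&T_1=i(j+1)[i,2i,\sigma+1],\quad T_2=\pi_2[i,i+1,2i,\sigma+1]&n-1\\
&T_3=i(j+1)[2i-1,2i,\sigma,\sigma+1]&n-2\\
&T_4=\pi_2[i,2i-1,2i,\sigma,\sigma+1]&n-2\\
\hline
\cB_1&K_1=A_iA_j=\pi_1[-1,0,i][-1,0,j]&n-2\\
&L_1=H^{-1}C_iC_j=\pi_1[-1,i-1,i][0,j,j+1]&n-2\\
&M_1=C_iA_j=\pi_1[0,i,i+1][-1,0,j]&n-2\\
&N_1=E_iE_j=ij[0,i][0,j]&n-1\\
&G_1=\pi_1[0,i,i+1,j,j+1]&n-2\\
&G_2=\pi_1[i,i+1,j,j+1,\sigma+1]&n-2\\
&X_+=\pi_1[i,j,\sigma,\sigma+1],\quad X_-=\pi_1[-1,0,i,j]&n-1\\
&Y_+=\pi_1[i,j,\sigma],\quad Y_-=\pi_1[-1,i,j]&n\\
&ij[i,j,\sigma]&n-1\\
&ij[i,j]&n\\
&ij[\sigma],\quad ij[\sigma+1]&n+1\\
\hline
\cB_2&L_2=H^iA_iC_j=\pi_1[i-1,i,2i][0,j,j+1]&n-2\\
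&M_2=H^iA_iA_{j+1}&n-2\\
&\phantom{M_2}=i(i+1)(j+1)(j+2)[i-1,i,2i][-1,0,j+1]&\\
\hline
\cB_3&K_2=H^{2i}A_{-i}A_{j+1}&n-2\\
&\phantom{K_2}=i(i-1)(j+1)(j+2)[i,2i-1,2i][-1,0,j+1]&\\
\hline
\end{array}
\]
}
\caption{Positive series and their boxes.}\label{tab:series}
\end{table}

\begin{cor}\label{cor:table}
Each series in Table \ref{tab:series} lies in the cone of its box.
\end{cor}

\begin{proof}
We check the hypotheses of Proposition \ref{prp:dd}. For (a), the factors $\pi$ are $1$, $ij=P$, $i(j+1)=Q$, $\pi_1=4r$, $\pi_2=4PQ$, together with $4\bP Q$ for $M_2$ and $4Q^2$ for $K_2$. The centers are shown below.

The difference of two members of a list is, up to sign, $1$, a factor of $\pi$, or $i-j+t$. In the last case $t=0$ if $\pi=ij$, $|t|\leq1$ if $\pi=\pi_1$, and $-2\leq t\leq0$ if $\pi$ is $i(j+1)$ or $\pi_2$. Each of these has a constant nonzero sign where (b) requires it.

Every node is $2(i+s)(j+s')+t$ with $s,s'\in[0,1]$. So its sign in a quadrant need only be checked at the point nearest the axes where $\pi\neq0$. Up to an added constant, $u+v$ is one of six forms. The columns below give $2ij+u+v$ at those points, with the two even quadrants first.
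{\small
\[
\begin{array}{c|c|c|c|c}
 &&\pi=\pi_1&\pi=i(j+1)&\pi=ij\\
 &&(1,1),(-2,-2);&(1,0),(-1,-2);&(1,1),(-1,-1);\\
 u+v&\mbox{center}&(1,-2),(-2,1)&(1,-2),(-1,0)&(1,-1),(-1,1)\\
\hline
 0&(1,0)&2,8;\,-4,-4&&2,2;\,-2,-2\\
 i&(\frac12,\frac12)&3,6;\,-3,-6&1,3;\,-3,-1&3,1;\,-1,-3\\
 j&(\frac12,-\frac12)&3,6;\,-6,-3&&3,1;\,-3,-1\\
 \sigma&(0,0)&4,4;\,-5,-5&1,1;\,-5,-1&4,0;\,-2,-2\\
 2i&(0,1)&4,4;\,-2,-8&2,2;\,-2,-2&\\
 2i+j&(-\frac12,\frac12)&5,2;\,-4,-7&2,0;\,-4,-2&
\end{array}
\]
}
The middle of the three numerical columns serves for every multiple of $i(j+1)$ other than $\pi_1$. After adding the constants, all signs are as required, except for $u=i-1$, $v=-1$ in $M_2$, which (c) permits. Finally, the node of $B$ takes the values $1,1;0,0$ at $(0,0),(-1,-1);(0,-1),(-1,0)$.
\end{proof}

\section{Face enumeration in type $D$}\label{sec:faces}

We count double cosets with characters, as in \cite[Section 5]{Pet}. Regard the faces of the Coxeter complex as cones in the reflection representation. For $w\in W$ put
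\[
 \chi_w(i)=\sum_{F:\,wF=F}\binom{i}{\dim F}.
\]
Double cosets are the orbits of $W$ on pairs of faces. So Theorem \ref{thm:Pet}, Burnside's lemma and the identity $\sum_i\binom idx^i=x^d/(1-x)^{d+1}$ show that, at level $n$,
\begin{equation}\label{eq:burnside}
 W(x,y)=\langle\chi(i),\chi(j)\rangle=\frac1{|W|}\sum_{w\in W}\chi_w(i)\chi_w(j).
\end{equation}

\subsection{Three permutation characters}

Let $n\geq2$. Signed permutations act on the integer points of the cube $[-i,i]^n$. Let $\omega(i)$ be the character of this action. Let $\eta(i)$ and $\zeta(i)$ be the characters on the points with no zero coordinate and with exactly one zero coordinate. Suppose $w\in D_n$ has $m$ positive cycles, $f$ of them of length one. Then $\omega_w(i)=(2i+1)^m$. If $w$ has a negative cycle, it has at least two, and $\eta_w=\zeta_w=0$. Otherwise
\[
 \eta_w(i)=(2i)^m,\qquad \zeta_w(i)=f\,(2i)^{m-1}.
\]

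A $d$-dimensional face of type $B_n$ contains $\binom id$ integer points of the cube, and an element that fixes a face fixes it pointwise. So $\chi=\omega$ for the group $B_n$. A face of type $D_n$ is a face of type $B_n$ unless a single coordinate has the smallest absolute value. In that case it is the union of three faces of type $B_n$, of dimensions $d+1$, $d$, $d+1$, on which that coordinate is negative, zero, positive. Since $\binom id+\binom i{d+1}=\sum_{k\leq i}\binom kd$, we obtain for $D_n$
\begin{equation}\label{eq:chi}
 \chi(i)=\omega(i)-\sum_{k=0}^i\zeta(k).
\end{equation}
At $w=e$ this is Stembridge's relation between the Eulerian polynomials of types $A$, $B$ and $D$ \cite[Lemma 9.1]{St94}.

Give each positive cycle the weight $s$, each negative cycle the weight $s'$, and each positive cycle of length one the extra weight $t$. By the exponential formula, the average weight over $B_n$ is the coefficient of $z^n$ in $H^{(s+s')/2}e^{s(t-1)z/2}$. Taking $s=(2i+1)(2j+1)$ and $s'=t=1$ gives the known formula \cite{Vis}
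\[
 B_n(x,y)=B^{(n)} .
\]
To average over $D_n$ we add the results for $s'$ and $-s'$. For terms involving $\eta$ or $\zeta$ we take $s'=0$, and we apply $t\partial_t$ once for each factor $f$. Let us write $\langle\phi,\psi\rangle=F$ to mean that $\langle\phi(i),\psi(j)\rangle=F^{(n)}$ on $D_n$ for all $n\geq2$. Then
\begin{equation}\label{eq:inner}
\begin{aligned}
 \langle\omega,\omega\rangle&=H^\sigma+H^{\sigma+1},&\langle\eta,\omega\rangle&=2H^i,&\langle\zeta,\omega\rangle&=(2j+1)zH^i,\\
 \langle\eta,\eta\rangle&=2,&\langle\zeta,\eta\rangle&=2jz,&\langle\zeta,\zeta\rangle&=z+2ijz^2 .
\end{aligned}
\end{equation}
Here replacing $i$ by $i+1$ also multiplies a series by $H^{2j}$, because of the factor $H^{2ij}$, and similarly for $j$.

\subsection{$D_n(x,y)$ is a sum of five terms}

Define
\begin{align*}
 \kappa_0(i)&=\omega(i)-\eta(i)-\zeta(i),\\
 \kappa_1(i)&=\eta(i+1)-2\omega(i)+\eta(i),\\
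 \kappa_2(i)&=\omega(i)-\eta(i+1)+\zeta(i+1).
\end{align*}
Since $\eta(0)=\zeta(0)=0$, equation \eqref{eq:chi} gives
\begin{equation}\label{eq:kappa}
 (1-x)^2\sum_{i\geq0}\chi(i)x^i=\sum_{i\geq0}\bigl(\kappa_0(i)+x\kappa_1(i)+x^2\kappa_2(i)\bigr)x^i .
\end{equation}
At an element with $m$ positive cycles we have $\kappa_s(-1-i)=(-1)^m\kappa_{2-s}(i)$. Hence
\begin{equation}\label{eq:sym}
 \langle\kappa_s,\kappa_t\rangle^P=\langle\kappa_{2-t},\kappa_{2-s}\rangle,\qquad
 \langle\kappa_s,\kappa_t\rangle^Q=\langle\kappa_t,\kappa_s\rangle .
\end{equation}
Besides the series in Table \ref{tab:series}, we need
\begin{gather*}
 N_2=H^iE_iE_{j+1},\qquad M=2(M_1+M_2+z^3T_0),\\
 Z=(1-H^i-H^j+H^{\sigma+1})^2 .
\end{gather*}
We give $N_2^{(n)}$ level $n-1$, and we give $M^{(n)}$ and $Z^{(n)}$ level $n-2$. The next two lemmas show that these levels are large enough.

\begin{lem}\label{lem:kappa}
We have
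\begin{align*}
 \langle\kappa_0,\kappa_0\rangle&=2K_1+zN_1+z^2B,&\langle\kappa_0,\kappa_2\rangle&=2K_2+zN_2,\\
 \langle\kappa_0,\kappa_1\rangle&=M,&\langle\kappa_1,\kappa_1\rangle&=2Z,
\end{align*}
and, as series,
\begin{equation}\label{eq:Z}
 Z=\Tr_P(L_1+zN_1)+\Tr_QL_2+z^2B=\Tr_PN_1-\Tr_QN_2 .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{eq:inner},
\begin{gather*}
 \langle\kappa_0,\omega\rangle=H^i(A_j+A_{j+1}),\qquad\langle\kappa_0,\eta\rangle=2A_j,\\
 \langle\kappa_0,\zeta\rangle=(2i+1)zH^j-(2i+1)z-2ijz^2=2izA_j+zE_j .
\end{gather*}
The first two formulas follow by expanding, using $zH=H-1$. We also get $\langle\kappa_0,\kappa_1\rangle=2E_i(H^iA_{j+1}-A_j)$. This equals $M$ because $A_{j+1}=HA_j+(j+1)z^2H$. Expanding the nine terms of $\langle\kappa_1,\kappa_1\rangle$ gives $2Z$.

For \eqref{eq:Z}, multiply the two expressions
\[
 1-H^i-H^j+H^{\sigma+1}=E_iE_j+zH^{\sigma+1}=H^{-1}E_{i+1}E_{j+1}+z .
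\]
Then substitute $E_iE_{i+1}=C_i+H^{i+1}A_i$, and the same for $j$. Since $L_1^P=H^{\sigma+1}A_iA_j$ and $N_1^P=H^\sigma E_{i+1}E_{j+1}$, this gives the first equality. The second is obtained by expanding both sides in powers of $H$.
\end{proof}

\begin{lem}\label{lem:id}
Put $X=X_+-X_-$, $Y=Y_+-Y_-$ and $M'=M_2+z^3T_0$. Then
\begin{align}
 L_1-K_1&=zX,\label{eq:LK1}\\
 X&=-(\sigma+1)N_1+z\,ij(H^{\sigma+1}-1),\label{eq:X}\\
 Y&=(\sigma+1)\,ij\bigl([i,j,\sigma]-[i,j]\bigr)+ij(H^\sigma-H^{-1}),\label{eq:Y}\\
 N_2&=\Tr_PT_1,\label{eq:N2}\\
 L_2-K_2&=z(j-i+1)\Tr_P(\tfrac32T_3+T_4),\label{eq:LK2}\\
 M_1-M_1^Q&=z(i-j)(G_1+G_2),\label{eq:M1}\\
 M'-M'^P&=z(T_1+T_2)-z(T_1+T_2)^P.\label{eq:M2}
\end{align}
\end{lem}

\begin{proof}
Each identity is checked by expanding with \eqref{eq:dd} and comparing the coefficients of the powers of $H$. We record the common values. Let $\tau=j-i+1$. First,
\[
 X=ijH^{\sigma+1}-(i+1)(j+1)(H^\sigma+1)+(\sigma+1)(H^i+H^j)+ijH^{-1},
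\]
which gives \eqref{eq:LK1} and \eqref{eq:X}. Both sides of \eqref{eq:Y} equal
\[
 (i+1)(j+1)H^\sigma-ijH^{-1}-(\sigma+1)\frac{i(j+1)H^i-j(i+1)H^j}{i-j}.
\]
Next,
\begin{align*}
 T_1&=H^i+\bigl(iH^{\sigma+1}-(j+1)H^{2i}\bigr)/\tau,\\
 T_2&=i(j+1)H^{i+1}-(i-1)jH^i+\bigl(i(i-1)H^{\sigma+1}-j(j+1)H^{2i}\bigr)/\tau .
\end{align*}
The map $F\mapsto F^P$ fixes $\tau$, $H^{2i}$ and $H^\sigma$, and sends $H^i$ to $H^{2i+j+1}$. This gives \eqref{eq:N2}, and shows that the right side of \eqref{eq:M2} is
\[
 z(\sigma+1)N_2+z\,i(j+1)(H-1)(H^i-H^{2i+j+1}),
\]
which is also the expansion of the left side. Both sides of \eqref{eq:LK2} equal
\[
 z\tau N_2-i(j+1)z^2(H^{\sigma+1}-H^{2i}).
\]
Both sides of \eqref{eq:M1} equal
\[
 z(i-j)(1-H^i-H^j+H^{\sigma+1})-z^2\bigl(i(j+1)H^{i+1}-j(i+1)H^{j+1}\bigr).\qedhere
\]
\end{proof}

By \eqref{eq:burnside}, \eqref{eq:kappa} and \eqref{eq:sym}, the polynomial $D_n(x,y)$ is the $n$th coefficient of
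\[
 \Tr_P\bigl(\bP^2\langle\kappa_0,\kappa_0\rangle\bigr)+\Tr_Q\bigl(\bQ^2\langle\kappa_0,\kappa_2\rangle\bigr)
 +\Tr_P\Tr_Q\bigl(\bP\bQ\langle\kappa_0,\kappa_1\rangle\bigr)+r\langle\kappa_1,\kappa_1\rangle ,
\]
where all inner products are taken at level $n-2$. Now substitute Lemma \ref{lem:kappa} and the first expression in \eqref{eq:Z}. As $B$ is invariant under both automorphisms, we obtain the following.

\begin{prp}\label{prp:five}
For $n\geq2$,
\[
 D_n(x,y)=2\Phi_1^{(n)}+2\Phi_2^{(n)}+\Phi_3^{(n)}+\Phi_4^{(n-1)}+p^2B^{(n-2)},
\]
where
\begin{align*}
 \Phi_1&=\Tr_P(\bP^2K_1+rL_1),&\Phi_3&=\Tr_P\Tr_Q(\bP\bQ M),\\
 \Phi_2&=\Tr_Q(\bQ^2K_2+rL_2),&\Phi_4&=\Tr_P\bigl((\bP^2+2r)N_1\bigr)+\Tr_Q(\bQ^2N_2).
\end{align*}
\end{prp}

\begin{example}
For $n=4$ we have $K_1^{(4)}=L_1^{(4)}=L_2^{(4)}=r$ and $K_2^{(4)}=Q^2$, and
\[
 M^{(4)}=6r+6pQ+2PQ,\quad N_1^{(3)}=2r+(2p+q)P,\quad N_2^{(3)}=2r+3pQ .
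\]
The five terms are
\[
 2rp^2,\quad 8r^2,\quad 12rp^2+6rpq+8r^2,\quad 8rp^2+6rpq+2rq^2,\quad p^4+4rp^2 .
\]
Their sum is $p^4+26rp^2+12rpq+2rq^2+16r^2$, in agreement with \cite[Table 2]{Pet}.
\end{example}

\section{Positivity}\label{sec:positivity}

We now show that all five terms lie in $\Gp$. The series $B$ lies in $\cC(\cB_0)$ and is invariant under both automorphisms, so $B\geq0$. This is Lin's theorem in type $B$.

We will use one remark repeatedly. A series from the $\cB_1$ part of Table \ref{tab:series} that is symmetric in $i$ and $j$ equals its image under $\Psi_Q$. By \eqref{eq:project}, it lies in $\Gp\{1,P\}$. This applies to all of those series except $M_1$.

\subsection{$\Phi_1$ is $\gamma$-positive}

By \eqref{eq:trace} and \eqref{eq:LK1},
\[
 \Phi_1=p^2\Psi_PK_1+rp\,\Delta_P(K_1+L_1)+2r\,\Psi_P(zX).
\]
The first two terms lie in $\Gp$. So it suffices to prove the next proposition, which is the central inequality of the paper.

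\begin{prp}\label{prp:key}
We have $\Psi_PY\geq0$ and $\Psi_PX\geq0$.
\end{prp}

\begin{proof}
Subtracting two instances of \eqref{eq:rec} gives
\begin{align}
 (n+1)Y^{(n+1)}&=(2ij+n-1)Y^{(n)}+(\sigma+1)Y_+^{(n)},\label{eq:recY}\\
 (n+1)X^{(n+1)}&=(2ij+n)X^{(n)}+(\sigma+1)X_+^{(n)}+Y^{(n)} .\label{eq:recX}
\end{align}
Also $Y^{(n)}=0$ for $n\leq2$, and $X^{(n)}=0$ for $n\leq3$.

We need to know how $ij$ interacts with $\Psi_P$. Let $g=r^ap^cq^b$, and apply \eqref{eq:master} with $s=s'=0$. For $\mu_0=r^aP$ we have $e_0=e_1=f_0=f_1$, so multiplication by $ij$ preserves $P\Gamma$. For $\mu_0=r^a$ we have $e_0=f_0=a+1$ and $e_1=f_1=a$, so
\begin{equation}\label{eq:ij}
 \Psi_P(ij\cdot g)\geq a(a+c+1)\,qg .
\end{equation}

Let $F$ be $Y$ or $X$; we treat $Y$ first. Assume $\Psi_PF^{(n)}\geq0$, where $n\geq2$. We show that the coefficient of a monomial $r^ap^cq^b$ in $\Psi_PF^{(n+1)}$ is nonnegative. There are two cases, according to the size of
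\[
 \rho(a,c)=2a(a+c+1)+c .
\]

\emph{Case 1: $\rho(a,c)\geq n$.} Apply $\Psi_P$ to \eqref{eq:recY} or \eqref{eq:recX}. By \eqref{eq:ij} and Lemma \ref{lem:linear}(2), the only negative contribution comes from the term $-q$ in the constant $(n-1)\delta$ or $n\delta$. It is present only if $b\geq1$. Let $f$ and $f_+$ be the coefficients of $r^ap^cq^{b-1}$ in $\Psi_PF^{(n)}$ and $\Psi_PF_+^{(n)}$. Then $0\leq f\leq f_+$, because $\Psi_PF_-\geq0$. So $n+1$ times our coefficient is at least
\[
 \bigl(2a(a+c+1)-n\bigr)f+cf_+\geq\bigl(\rho(a,c)-n\bigr)f\geq0 .
\]

\emph{Case 2: $\rho(a,c)<n$.} Here we use \eqref{eq:X} and \eqref{eq:Y}, whose left sides acquire a factor $\delta$ when the levels are matched. The series $ij$ and $ijH^{-1}$ are killed by $\Psi_P$, since $ij=P$ and multiplication by $ij$ preserves $P\Gamma$. With Lemma \ref{lem:linear}(2) we get
\begin{align*}
 (q-p)\,\Psi_PX^{(n+1)}&\geq-\Psi_P\bigl(ij[\sigma+1]\bigr)^{(n)},\\
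 (q-p)\,\Psi_P\bigl(Y-(\sigma+1)ij[i,j,\sigma]\bigr)^{(n+1)}&\geq-\Psi_P\bigl(ij[\sigma]\bigr)^{(n+1)} .
\end{align*}

Suppose a monomial $r^ap^{c'}q^{b'}$ occurs on the right side of one of these. The series $ij[\sigma+1]$ and $ij[\sigma]$ lie in $\Gp\{1,P\}$, so $r^a\bP^{c'}\bQ^{b'}$ occurs in the corresponding coefficient. By Observation \ref{obs:corner}, that coefficient is nonzero at the corner $(a,-a-c'-1)$. At this point $2ij+\sigma+1=-\rho(a,c')$. So $(1-z)^{\rho(a,c')}$ has a term in $z^n$, or $(1-z)^{\rho(a,c')+1}$ has a term in $z^{n+1}$. Either way $\rho(a,c')\geq n$, and therefore $c'>c$.

Now let $f_{c'}$ be the coefficient of $r^ap^{c'}$, times the appropriate power of $q$, in the factor that multiplies $q-p$. Put $f_{-1}=0$. We have shown that $f_{c'}-f_{c'-1}\geq0$ for $0\leq c'\leq c$, so $f_c\geq0$. This settles the case of $X$. It also settles the case of $Y$, because $\Psi_P((\sigma+1)ij[i,j,\sigma])\geq0$ by Lemma \ref{lem:linear}(2).
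\end{proof}

\subsection{$\Phi_2$ is $\gamma$-positive}

Substitution shows that $K_2^P=K_2$ and $L_2^P=L_2$. So \eqref{eq:project} gives $K_2\in\Gp\{1,Q,Q^2\}$ and $L_2\in\Gp\{1,Q\}$. By \eqref{eq:trace},
\[
 \Phi_2=q\,\Psi_Q(\bQ K_2)+rq\,\Delta_QL_2+2r\,\Psi_Q(L_2-K_2).
\]
The map $F\mapsto\Psi_Q(\bQ F)$ sends $1,Q,Q^2$ to $q,r,0$, so the first two terms lie in $\Gp$. Since $T_3,T_4\in\cC(\cB_0)$, we have $\Tr_P(\frac32T_3+T_4)\in\Gp\{1,Q\}$. By \eqref{eq:LK2} and Lemma \ref{lem:linear}(3), the last term lies in $\Gp$ as well.

\subsection{$\Phi_3$ is $\gamma$-positive}

We claim that
\begin{equation}\label{eq:M}
 M\in\Gp\{1,P,Q,PQ\}.
\end{equation}
By \eqref{eq:project}, $\Psi_QM_1\in\Gp\{1,P\}$. By \eqref{eq:M1} and Lemma \ref{lem:linear}(1), the same holds for $\Delta_QM_1$. Next, $M'\in\cC(\cB_2)$, so $\Psi_PM'\in\Gp\{1,Q\}$. By \eqref{eq:M2},
\[
 \Delta_PM'=\Delta_P(zT_1+zT_2)\in\Gp\{1,Q\}.
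\]
As $M=2(M_1+M')$, the claim follows.

The map $F\mapsto\Tr_P\Tr_Q(\bP\bQ F)$ sends $1,P,Q,PQ$ to $pq,2rq,2rp,4r^2$. Therefore
\begin{equation}\label{eq:Phi3}
 \Phi_3\geq8r^2\Delta_P\Delta_Q(zT_2)\geq0 .
\end{equation}

\subsection{$\Phi_4$ is $\gamma$-positive}

By \eqref{eq:N2}, $N_2\in\Gp\{1,Q\}$. We have $\bP^2+2r=p\bP+r$ and $\bQ^2=q\bQ-r$. At the level of $N_1$ and $N_2$, the second expression in \eqref{eq:Z} reads $\Tr_PN_1-\Tr_QN_2=\delta Z$. Hence
\[
 \Phi_4=p^2\Psi_PN_1+2rp\,\Delta_PN_1+q^2\Psi_QN_2+2rq\,\Delta_QN_2+r(p-q)Z .
\]
The first expression in \eqref{eq:Z} shows that $Z\geq z^2B\geq0$. The remaining negative term is controlled as follows.

\begin{lem}\label{lem:Z}
We have $\Delta_QN_2\geq Z$.
\end{lem}

\begin{proof}
Both sides vanish for $n<2$, so let $n\geq2$. Put $\phi(i)=\omega(i)-\eta(i)$ and $\psi(i)=\eta(i+1)-\omega(i)$. By \eqref{eq:inner}, $\langle\phi,\psi\rangle=2N_2+zB$. From the definitions,
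\begin{align*}
 (1-x)\sum_i\phi(i)x^i&=\sum_i(\kappa_0+x\kappa_2+x\kappa_1)(i)\,x^i,\\
 (1-y)\sum_j\psi(j)y^j&=\sum_j(\kappa_0+y\kappa_2+\kappa_1)(j)\,y^j .
\end{align*}
Take the inner product, and use \eqref{eq:sym} and Lemma \ref{lem:kappa}. At level $n-1$ the result is
\[
 2N_2+zB=\langle x_0\kappa_0+x_1\kappa_2,\,y_0\kappa_0+y_1\kappa_2\rangle+2QZ+\Tr_P(\bP M+QM^Q).
\]
The operator $\Delta_Q$ kills $B$ and the first term on the right, and $\Delta_Q(QM^Q)=\Psi_QM$. Thus
\[
 2\Delta_QN_2=2Z+\Tr_P(\bP\Delta_QM+\Psi_QM).
\]
The last term lies in $\Gp$ by \eqref{eq:M} and \eqref{eq:trace}.
\end{proof}

It follows that $\Phi_4\geq q^2\Psi_QN_2+r(p+q)z^2B$. Collecting our bounds in Proposition \ref{prp:five}, we get, for $n\geq4$,
\begin{equation}\label{eq:lower}
\begin{aligned}
 D_n(x,y)\ \geq\ {}&p^2B^{(n-2)}+r(p+q)B^{(n-3)}\\
 &+q^2\Psi_QN_2^{(n-1)}+8r^2\Delta_P\Delta_QT_2^{(n-1)}\ \geq\ 0 .
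\end{aligned}
\end{equation}

\section{Two-sided Eulerian polynomials}\label{sec:poly}

\subsection{Every finite Coxeter group is $\gamma$-positive}

The polynomial $W(x,y)$ is multiplicative over direct products, and $\Gp$ is closed under multiplication. So we may assume that $W$ is irreducible. Types $A$ and $B$ are Lin's theorem \cite{Lin}, and type $D$ is \eqref{eq:lower}. For $F_4,E_6,E_7,E_8$, all the integers $\gamma^W_{a,b}$ are listed in \cite[Table 4]{Pet}, and they are nonnegative.

The groups $I_2(m)$, $H_3$ and $H_4$ can be done by hand. For any $W$, setting $x=0$ shows that $\gamma^W_{0,0}=1$ and that $\gamma^W_{0,b}=0$ for $b>0$. The coefficient of $x$ in $W(x,y)$ is then $ny+\sum_b\gamma^W_{1,b}y^{b+1}$. So $\gamma^W_{1,b}$ counts the elements of $W-S$ with one left descent and $b+1$ right descents. This settles all groups of rank at most three.

In rank four the only other coefficient is $\gamma^W_{2,0}=W(1,-1)$. The Coxeter complex of $H_4$ has $14400$ facets and $120+720+1200+600$ vertices. Its $h$-vector is therefore $(1,2636,9126,2636,1)$, and $\gamma^{H_4}_{2,0}=3856$. This proves part (1) of Theorem \ref{thm:main}.

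The terms of $(xy)^a(x+y)^b(1+xy)^c$ with $\des_L-\des_R$ fixed form a multiple of a row of Pascal's triangle, with a center that does not depend on $a$ and $b$. The same holds with $\des_L+\des_R$ fixed. This gives the following consequence, noted conditionally for diagonals in \cite{WXZ}.

\begin{cor}
For every finite Coxeter group, each diagonal and each antidiagonal of the matrix of coefficients of $W(x,y)$ is symmetric and unimodal.
\end{cor}

\subsection{The nonzero coefficients in type $D$}

We now prove part (2) of Theorem \ref{thm:main}. The case $a=0$ was just treated, so let $a\geq1$.

Suppose first that $\gamma^{D_n}_{a,b}>0$. By part (1), the monomial $r^a\bP^c\bQ^b$ occurs in $D_n(x,y)$. With $k=a+c$, Observation \ref{obs:corner} and \eqref{eq:burnside} give $\langle\chi(a),\chi(-1-k)\rangle\neq0$. By \eqref{eq:chi} and the symmetry of sums of powers,
\[
 \chi(-1-k)=(-1)^n\det\cdot\,\chi(k),
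\]
and $\omega$ satisfies the same relation. For $i\geq0$, both $\chi(i)$ and $\omega(i)-\chi(i)$ are permutation characters. Hence, by \eqref{eq:inner},
\[
 0<\langle\chi(a),\det\cdot\,\chi(k)\rangle\leq\langle\omega(a),\det\cdot\,\omega(k)\rangle=\binom Nn+\binom{N-1}n,
\]
where $N=2ak+a+k+1$. So $N\geq n$, which says that $b\leq2a(a+c)+1$.

For the converse, we return to the proof of Proposition \ref{prp:dd} with the box $\cB_0$. Its basis consists of the products $g\xi$, where $g$ is a monomial in $p,q,r$ and $\xi\in\{1,P,Q,PQ\}$. The contributions to each coefficient in that proof are nonnegative, so they cannot cancel.

Let $F$ be $B$, $T_1$ or $T_2$, and suppose that $g\xi$ occurs in $F^{(n)}$. For these series $\nu+n$ is strictly positive at the even corners, so $pg\xi$ occurs in $F^{(n+1)}$. The term $(2m+4)r\partial$ of \eqref{eq:master} then shows that $rg\xi$ occurs in $F^{(n+2)}$. Now $B^{(0)}=1$ and
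\[
 T_1^{(3)}=r+\tfrac43pQ+\tfrac13PQ,\qquad T_2^{(3)}=\tfrac23PQ .
\]
So every $r^ap^c$ occurs in $B$, every $r^ap^c$ with $a\geq1$ occurs in $T_1$, and every $r^aPQ$ occurs in $T_2$.

Next suppose that $g=r^ap^cq^b$ occurs in $T_1^{(n)}$, so that $n=2a+b+c+1$. The node $\nu^-$ of $T_1$ is $2ij+\sigma+1$. By Lemma \ref{lem:local}, the coefficient of $qg$ in $(\nu^-+n)g$ is at least
\[
 \rho(a,c)-n=2a(a+c)-b-1 .
\]
By induction on $b$, the monomial $r^ap^cq^b$ occurs in $T_1$ whenever $a\geq1$ and $b\leq2a(a+c)-1$. By \eqref{eq:N2}, it then occurs in $\Psi_QN_2$.

Finally, compare with \eqref{eq:lower}. Its third term supplies every $r^ap^cq^b$ with $a\geq1$ and $2\leq b\leq2a(a+c)+1$. Its second term supplies those with $b=1$, and those with $b=0$ and $c\geq1$. Its last term supplies $r^{n/2}$ when $n$ is even. This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Two questions are not answered here. Our recurrences involve division by $n+1$, so they give no combinatorial interpretation of the $\gamma^W_{a,b}$; that problem is posed in \cite{Ath,Pet}, already for type $A$. We also have no proof that avoids the classification. Setting $y=1$ in such a proof would give a uniform proof of one-sided $\gamma$-positivity, which is another problem posed in \cite{Ath}.
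\end{rem}

\end{document}
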